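\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\G}{\mathcal{G}}
\newcommand{\yes}{\textsc{yes}}
\newcommand{\no}{\textsc{no}}
\newcommand{\post}[1]{\textnormal{\textsc{(#1)}}}

\title{Reasonable Postulates that Determine\\ the Ranking of Voting Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize Penrose-Banzhaf voting power by postulates that are entirely ordinal.
The central one forbids a paradox: a player who is more powerful than another whichever way a third player votes cannot be less powerful overall.
Together with the iso-invariance, dummy, and strict donation postulates, it forces a measure to rank players, up to the breaking of ties, by their probability of being decisive under independent and identically distributed votes (or by a limit of such rankings).
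If \yes\ and \no\ are treated alike, the votes must be equiprobable.
Additivity, decisiveness, and the probability model are all derived.
A sure-thing postulate settles the ties, and a recursion postulate determines the measure up to its scale.
\end{abstract}

\section{Introduction}

A measure of voting power can be defended by showing that it alone satisfies certain postulates, or merely by showing that it is among those that do.
The first defence is the stronger, provided that each postulate is acceptable in its own right.
Abizadeh and Vetta (2021) observe that this proviso has never been met.
The classical characterizations of the Shapley-Shubik index ($SS$) and the Penrose-Banzhaf measure ($PB$), due to Dubey (1975) and Dubey and Shapley (1979), assume that power is additive across games and stipulate what the players' powers must sum to.%
\footnote{The measures themselves originate with Shapley and Shubik (1954), Penrose (1946), and Banzhaf (1965). For criticism of the classical axioms, see Felsenthal and Machover (1998) and Laruelle and Valenciano (2001).}
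Neither assumption is evidently part of the concept of power.
Abizadeh and Vetta therefore adopt the second defence for their Recursive Measure ($RM$), which credits a player for helping to cause an outcome even when the player is not decisive.
They prove that $RM$ satisfies six reasonable postulates, and leave the choice among the measures that do so to conceptual argument (Abizadeh 2022).

Later characterizations of $PB$ have modified the classical axioms while retaining some arithmetical requirement.
Laruelle and Valenciano (2001) weaken additivity, and Dubey, Einy and Haimanko (2005) combine it with a product formula for two-tier voting.
Lehrer (1988) and Casajus (2012) compare the power of a two-player bloc with the sum of its members' powers.
Closest to our work, Harder, Jantsch, Baier and Dubslaff (2023) characterize the influence of a Boolean variable by requiring it to be a weighted average of its values in the two functions obtained by fixing another variable.
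In each case one must already accept that amounts of power can be added, multiplied, or averaged.
There are also ordinal characterizations, in the literature on social ranking (Haret, Khani, Moretti and \"Ozt\"urk 2018; Khani, Moretti and \"Ozt\"urk 2019).
These postulate that all coalitions count equally in a comparison of two players, which is the very point on which $PB$ and $SS$ disagree.

In this paper we show that no assumption of either kind is needed.
Suppose player $k$ is about to announce its vote.
If it announces \yes, the rule that remains makes player $i$ more powerful than player $j$.
If it announces \no, the rule that remains again makes $i$ more powerful than $j$.
It would then be paradoxical to hold that, before the announcement, $j$ is more powerful than $i$.
We call the prohibition of this paradox the {\em no-reversal postulate}.

Our main theorem concerns an arbitrary measure that satisfies this postulate along with the familiar iso-invariance, dummy, and strict donation postulates.
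Every such measure determines a unique probability $p$, possibly infinitesimally close to $0$ or $1$, with the following property: whenever one player is more likely than another to be decisive if all vote \yes\ independently with probability $p$, the measure ranks that player higher.
If the measure is also neutral between \yes\ and \no, then $p=\frac12$.
Hence every measure meeting these background conditions that ever departs from a strict Penrose-Banzhaf comparison exhibits the paradox.
This includes $SS$ and $RM$.
The independence of votes, usually regarded as a contestable modelling choice behind $PB$ (Straffin 1977), turns out to follow from postulates that do not mention probability.

Sections~\ref{sec:model} and~\ref{sec:background} set out the model and the background postulates, and Section~\ref{sec:rev} presents the main theorem.
That theorem leaves open how ties are broken and how players in different games compare.
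These two questions are answered in Sections~\ref{sec:sure} and~\ref{sec:rec}, respectively.

\section{The Voting Model}\label{sec:model}

Here we define voting games, the games that remain once some votes have been cast, and the measures that will serve as examples.

\subsection{Games and Conditional Games}

A {\em game} on a finite set $N$ of players is a function $\G:2^N\to\{0,1\}$ such that $\G(S)\le\G(T)$ whenever $S\subseteq T$.
A division is identified with its set $S$ of \yes-voters, and $S$ {\em wins} if $\G(S)=1$ and {\em loses} otherwise.
The non-constant games are the {\em simple voting games}.
For convenience we also admit the constant games $0$ and $1$.
A game is {\em weighted} if the players can be given nonnegative weights so that a set wins exactly when its total weight reaches some quota.

A player is {\em decisive} in a division if changing its vote would change the outcome, and is a {\em dummy} if it is never decisive.
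The {\em dual} of $\G$ is the game $\G^*(S)=1-\G(N\setminus S)$.

Fixing the vote of a player $k$ leaves one of two {\em conditional games} on $N\setminus\{k\}$:
\[
\G^{k+}(S)=\G(S\cup\{k\}),\qquad \G^{k-}(S)=\G(S).
\]
We use the same name for a game obtained by fixing the votes of several players.

\subsection{Three Measures of Voting Power}

Let $0\le p\le1$, and write $q=1-p$ throughout.
Denote by $PB^p_i(\G)$ the probability that $i$ is decisive when the other players vote \yes\ independently with probability $p$.
This quantity is known as a {\em binomial semivalue}.
The Penrose-Banzhaf measure is $PB=PB^{1/2}$, and the Shapley-Shubik index satisfies $SS_i=\int_0^1PB^p_i\,dp$ (Owen 1972).
For $k\ne i$,
\begin{equation}\label{eq:average}
PB^p_i(\G)=p\cdot PB^p_i(\G^{k+})+q\cdot PB^p_i(\G^{k-}).
\end{equation}

The Recursive Measure can be described by a random walk.
Start from a uniformly random division.
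Among the players who voted for the outcome and are not decisive, choose one uniformly and reverse its vote, and repeat for as long as such a player exists.
The a priori power $RM_i$ is the probability that $i$ is voting for the outcome when the walk stops.%
\footnote{Abizadeh and Vetta (2021, Section 3.3) use the probability that the walk ever reaches a division in which $i$ is decisive. This is the same event, since a decisive player remains decisive for the rest of the walk. They write $RM'$ for the a priori measure.}

To compare two players $i$ and $j$, let $M=N\setminus\{i,j\}$ and define the {\em advantage} of $i$ at $S\subseteq M$ by
\[
h_\G(S)=\G(S\cup\{i\})-\G(S\cup\{j\})\in\{-1,0,1\}.
\]
Given that $S$ is the set of \yes-voters in $M$, player $i$ is decisive with probability
\begin{equation}\label{eq:decisive}
q\,\big(\G(S\cup\{i\})-\G(S)\big)+p\,\big(\G(S\cup\{i,j\})-\G(S\cup\{j\})\big).
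\end{equation}
Subtracting the corresponding expression for $j$ leaves $h_\G(S)$. So the {\em advantage polynomial} is
\begin{equation}\label{eq:D}
D_\G(p)\ :=\ PB^p_i(\G)-PB^p_j(\G)\ =\ \sum_{S\subseteq M}h_\G(S)\,p^{|S|}q^{|M|-|S|}.
\end{equation}

\section{The Background Postulates}\label{sec:background}

The postulates of this section are common ground: $PB$, $SS$, and $RM$ satisfy all of them.

\subsection{The Adequacy Postulates}

Following Abizadeh and Vetta (2021), we call $\psi$ a {\em measure} of a priori voting power if it assigns a real number $\psi_i(\G)\ge0$ to each player of each game, subject to:
\begin{enumerate}[leftmargin=2cm]
\item[\post{iso}] Renaming the players does not change their powers.
\item[\post{dum}] A player has zero power if and only if it is a dummy, and adding a dummy does not change the power of any other player.
\end{enumerate}
In particular, all players in a constant game have zero power.
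We assume nothing further about how $\psi$ is computed.

\subsection{The Strict Donation Postulate}

Let $\G\ne\hat\G$ be games on the same players.
We say that $\hat\G$ arises from $\G$ by a {\em donation from $j$ to $i$} if, in every division whose outcome has changed, $i$ and $j$ vote differently and the new outcome is the one for which $i$ votes.
A measure satisfies the {\em strict donation postulate} if:
\begin{enumerate}[leftmargin=2cm]
\item[\post{don}] $\psi_i(\hat\G)>\psi_i(\G)$ whenever $\hat\G$ arises from $\G$ by a donation to $i$ from another player.
\end{enumerate}
This is reasonable because $i$ now prevails in some disagreements with $j$ that it used to lose, and nothing else has changed.%
\footnote{Our donations are the partial donations of Abizadeh and Vetta (2021) that alter at least one outcome. They require a weak inequality; the strict form follows the transfer postulate of Felsenthal and Machover (1998). By \eqref{eq:decisive} it holds for $PB^p$ when $0<p<1$, and hence for $SS$. It is verified for $RM$ in the proof of Theorem~\ref{thm:RM}.}

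\subsection{The Duality Postulate}

A measure satisfies the {\em duality postulate} if:
\begin{enumerate}[leftmargin=2cm]
\item[\post{dual}] $\psi_i(\G^*)=\psi_i(\G)$ for every game $\G$ and player $i$.
\end{enumerate}
The dual game is the original rule with the names of the two alternatives exchanged.
A measure of the power to pass proposals, or of the power to block them, may depend on those names.
A measure of total a priori power should not.

\section{The No-Reversal Postulate}\label{sec:rev}

We now come to the central postulate. A measure satisfies the {\em no-reversal postulate} if, for all distinct players $i,j,k$:
\begin{enumerate}[leftmargin=2cm]
\item[\post{rev}] If $\psi_i(\G^{k+})>\psi_j(\G^{k+})$ and $\psi_i(\G^{k-})>\psi_j(\G^{k-})$, then $\psi_i(\G)\ge\psi_j(\G)$.
\end{enumerate}

Why is this reasonable?
Player $k$ will vote one way or the other, so $i$ and $j$ will in effect be playing one of the two conditional games.
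Each is a voting game in its own right, to which the measure applies.
A measure violating \post{rev} thus tells someone who seeks power to choose $j$'s seat over $i$'s, while also telling them that they will strictly prefer $i$'s seat once $k$ has voted, whatever the vote may be.%
\footnote{The pattern resembles the paradox of Simpson (1951), and \post{rev} is a weak form of the sure-thing principle of Savage (1954). Related consistency requirements for voting power are the bicameral and added-blocker postulates of Felsenthal, Machover and Zwicker (1998).}
The postulate asks very little.
It assigns no likelihood to $k$'s votes, it is silent unless both conditional comparisons are strict and agree, and even then it permits a tie.

\subsection{An Example of Reversal}

By \eqref{eq:average}, $PB^p$ satisfies \post{rev} for $0<p<1$. The Shapley-Shubik index does not.
Consider players $i,j,k$, a chair, and ten ordinary members.
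If $k$ votes \yes, a proposal passes when it is supported either by $i$ and the chair, or by $j$ and at least six ordinary members.
If $k$ votes \no, it passes when it is supported by $i$, the chair, and all ten ordinary members.
The advantage polynomials of the two conditional games are
\[
D^+(p)=p-\sum_{s=6}^{10}\binom{10}{s}p^sq^{10-s}\qquad\text{and}\qquad D^-(p)=p^{11}.
\]
Integrating, $SS_i-SS_j$ equals $\frac1{22}$ if $k$ votes \yes\ and $\frac1{12}$ if $k$ votes \no. Yet in the full game
\[
SS_i-SS_j=\int_0^1(pD^++qD^-)\,dp=-\frac1{132}+\frac1{156}<0.
\]

\subsection{The Representation Theorem}

To describe the measures that avoid such reversals we need two limiting probabilities, $0^+$ and $1^-$.
An inequality between polynomials {\em holds at $0^+$} if it holds for all sufficiently small $p>0$, and {\em holds at $1^-$} if it holds for all $p<1$ sufficiently close to $1$.
Let $\Pi=(0,1)\cup\{0^+,1^-\}$.

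\begin{theorem}\label{thm:rep}
Let $\psi$ be a measure satisfying \post{don} and \post{rev}. Then there is a unique $p\in\Pi$ such that, in every game and for all players $i$ and $j$,
\[
PB^p_i>PB^p_j\quad\Longrightarrow\quad\psi_i>\psi_j.
\]
\end{theorem}

All proofs appear in the Appendix.
Every $p\in\Pi$ occurs for some measure.%
\footnote{For $0<p<1$, take $PB^p$. For $0^+$ or $1^-$, order the countably many polynomials $PB^p_i(\G)$ by comparing them there, and embed this order in $[0,\infty)$ with the zero polynomial sent to $0$.}
Neutrality between the alternatives selects one of them.

\begin{theorem}\label{thm:PB}
Let $\psi$ be a measure satisfying \post{don}, \post{dual}, and \post{rev}. Then, in every game, $PB_i>PB_j$ implies $\psi_i>\psi_j$.
\end{theorem}

None of the three postulates can be dropped.
Without \post{dual} we may take $PB^p$ with $p\ne\frac12$.
Without \post{don} we may give every non-dummy power $1$.
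The need for \post{rev} is shown by the Recursive Measure.

\begin{theorem}\label{thm:RM}
$RM$ satisfies \post{don} and \post{dual}, but there is a game in which $PB_i>PB_j$ and $RM_i<RM_j$. Hence $RM$ violates the no-reversal postulate.
\end{theorem}

The idea behind Theorem~\ref{thm:rep} is that votes can be revealed in more than one order.
Suppose $\psi$ favours $i$ in each of several games, although the advantages of $i$ in these games sum to at most zero at every $S$, and to less than zero at some $S$.
Combine the games into one, with new players whose votes select the game to be played.
If the new players reveal their votes first, each selected game favours $i$.
If the old players reveal theirs first, every selection that makes $i$ a dictator can be paired with one that makes $j$ a dictator, and sometimes $j$ has selections to spare.
The combined game should therefore favour both players.

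The difficulty is that many of the intermediate games are tied, so that \post{rev} does not apply to them.
We overcome this by building into the game a further advantage that belongs to $i$ under the first order of revelation and to $j$ under the second.
The result is a cancellation condition of the sort that underlies qualitative probability (Kraft, Pratt and Seidenberg 1959).
A positivity argument for polynomials then produces the single probability $p$.

\section{The Sure-Thing Postulate}\label{sec:sure}

Theorem~\ref{thm:PB} allows a measure to distinguish players whom $PB$ regards as equal, and the Appendix gives a measure that satisfies its hypotheses and does so.
This freedom disappears if we adopt Savage's principle in full.
A measure satisfies the {\em sure-thing postulate} if, for all distinct players $i,j,k$:
\begin{enumerate}[leftmargin=2cm]
\item[\post{sure-1}] If $\psi_i\ge\psi_j$ in both $\G^{k+}$ and $\G^{k-}$, then $\psi_i\ge\psi_j$ in $\G$.
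\item[\post{sure-2}] If, in addition, $\psi_i>\psi_j$ in at least one of them, then $\psi_i>\psi_j$ in $\G$.
\end{enumerate}
The first condition says that a player's superiority must show itself under at least one of $k$'s votes.
The second says that neither of $k$'s votes may be disregarded, as befits a measure that abstracts from preferences.

For an illustration, let $\mathcal E$ be the five-player game whose minimal winning sets are $\{1,2,3\}$, $\{1,3,5\}$, and $\{2,4,5\}$.
However player $5$ votes, players $1$ and $2$ occupy symmetric positions in the conditional game.
So \post{sure-1} makes them equally powerful in $\mathcal E$, and indeed $PB_1=PB_2$.
The random walk, by contrast, gives $RM_1=\frac{229}{480}$ and $RM_2=\frac{242}{480}$.

\begin{theorem}\label{thm:sure}
A measure $\psi$ satisfying \post{dual} satisfies the sure-thing postulate if and only if, in every game and for all players $i$ and $j$,
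\[
\psi_i\ge\psi_j\iff PB_i\ge PB_j.
\]
To obtain this equivalence for games with at most $n$ players, it suffices to impose the postulates on games with at most $n+3$ players.
\end{theorem}

The donation postulate is not assumed here.
The last assertion shows that this characterization does not depend on games far larger than the one being evaluated.

\section{The Recursion Postulate}\label{sec:rec}

So far our conclusions have compared players within a game.
The designer of a constitution also wishes to compare players in different games.
The reasoning of Section~\ref{sec:sure} extends naturally: if $i$ is exactly as powerful under one rule as under another whichever way $k$ votes, then $i$ is equally powerful under the two rules.
Equivalently, a measure satisfies the {\em recursion postulate} if:
\begin{enumerate}[leftmargin=2cm]
\item[\post{rec}] There is a function $F$ such that $\psi_i(\G)=F\big(\psi_i(\G^{k+}),\psi_i(\G^{k-})\big)$ for every game $\G$ and all distinct players $i,k$.
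\end{enumerate}
We do not assume that $F$ is linear, continuous, or monotonic.%
\footnote{Linear $F$ is the case treated by Harder et al.\ (2023), on the domain of all Boolean functions. The conclusion that $F$ is an average on a suitable scale recalls the theorem of Acz\'el (1948) on bisymmetric means, which we do not use.}

\begin{theorem}\label{thm:rec}
A measure $\psi$ satisfies \post{don}, \post{dual}, and \post{rec} if and only if $\psi=\varphi(PB)$ for a strictly increasing function $\varphi$ on the dyadic rationals in $[0,1]$ with $\varphi(0)=0$.
The same is true if the measure and the postulates are restricted to weighted games.
\end{theorem}

Ordinal postulates cannot determine more than this, because they are preserved by every such change of scale.
Postulates about magnitudes depend on the choice of $\varphi$.
For example, Abizadeh and Vetta (2022) require that a player who can veto every proposal, and who belongs to a winning set $S$, have at least $1/|S|$ of a dictator's power, and they show that $PB$ fails this test.
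Such a player has $PB_i\ge2^{1-|S|}$, so the test is passed on the scale $\varphi(x)=1/(1-\log_2x)$.

\section{Conclusion}

The Penrose-Banzhaf ranking follows from postulates that speak only of more, less, and equal power.
Given the background postulates, forbidding strict reversals determines the ranking up to ties, the sure-thing postulate determines it exactly, and the recursion postulate determines the measure up to scale.

Whether a postulate is reasonable is not itself a matter of proof.
A proponent of partial efficacy might reject \post{rev}, on the ground that a conditional game no longer counts $k$ among the causes of the outcome.
Our results identify the cost of that position.
Reversal cannot be removed by refining the formula for $RM$, or for $SS$: among measures satisfying the background postulates, it accompanies every disagreement with a strict Penrose-Banzhaf comparison.

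\section*{Appendix}

We first fix some notation.
For games, $\wedge$ and $\vee$ denote the minimum and maximum.
A player's name also denotes the game in which that player is a dictator, and a statement in square brackets denotes the game that equals $1$ exactly when the statement holds.
By \post{dum}, we may add and delete dummies freely.

By \post{iso}, the two players being compared may always be called $i$ and $j$. Put
\[
\Delta(\G)=\psi_i(\G)-\psi_j(\G),
\]
and let $\overline\G$ be $\G$ with $i$ and $j$ exchanged.
Call $\G$ {\em symmetric} if it is preserved by some permutation of the players that exchanges $i$ and $j$.
Symmetric games have $\Delta=0$.
Call $\G$ {\em contested} if $h_\G$ takes both of the values $1$ and $-1$.
In the proofs for Section~\ref{sec:rev}, every donation is between $i$ and $j$.

Let $Z$ be a set of players and $\ell$ an integer.
For each $\ell$-element subset of $Z$, choose a game on players outside $Z$, called its {\em cell}.
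The {\em switch on $Z$ at level $\ell$} has outcome $1$ if more than $\ell$ members of $Z$ vote \yes, and outcome $0$ if fewer than $\ell$ do.
If exactly $\ell$ do, its outcome is that of their cell.
A switch is monotonic whatever its cells may be.

\subsection*{Proofs for Section~\ref{sec:rev}}

The proof of Theorem~\ref{thm:rep} requires five lemmas. In all of them, $\psi$ is a measure satisfying \post{don} and \post{rev}.

\begin{lemma}\label{lem:don}
A donation to $i$ strictly increases $\Delta$, and a donation to $j$ strictly decreases it. If $h_\G\le0$ everywhere, then $\Delta(\G)\le0$.
\end{lemma}
\begin{proof}
If $\hat\G$ arises from $\G$ by a donation to $i$, then $\G$ arises from $\hat\G$ by a donation to $j$.
Thus \post{don} gives both $\psi_i(\hat\G)>\psi_i(\G)$ and $\psi_j(\hat\G)<\psi_j(\G)$.
If $h_\G\le0$, raise $\G(S\cup\{i\})$ to $\G(S\cup\{j\})$ for every $S\subseteq M$.
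The result is a symmetric game that either equals $\G$ or arises from it by a donation to $i$.
\end{proof}

The conclusion of \post{rev} is weaker than its hypothesis, so the postulate cannot be iterated directly.
We restore strictness by making a donation after each application.

\begin{lemma}\label{lem:iterate}
Let $B$ be a set of $b$ players other than $i$ and $j$, and let $\G_0,\dots,\G_b$ be games.
Suppose that, however the votes of $B$ are fixed, the conditional game of $\G_0$ has $\Delta>0$, and the conditional game of each $\G_{t+1}$ arises from that of $\G_t$ by a donation to $i$.
Then $\Delta(\G_b)>0$. The same holds with donations to $j$ and both inequalities reversed.
\end{lemma}
\begin{proof}
Order $B$. We show by induction on $t$ that $\Delta>0$ in every game obtained from $\G_t$ by fixing the first $b-t$ votes.
For $t=0$ this is assumed.
If it holds for $t<b$, then \post{rev} gives $\Delta\ge0$ in every game obtained from $\G_t$ by fixing the first $b-t-1$ votes.
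The corresponding conditional game of $\G_{t+1}$ arises by a donation to $i$, and so has $\Delta>0$.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:cancel}
Let $\G_1,\dots,\G_r$ be games on $M\cup\{i,j\}$, in each of which $\{i,j\}$ loses and $\Delta>0$.
Then it is impossible that $\sum_th_{\G_t}(S)\le0$ for all $S\subseteq M$, with strict inequality for some $S$.
\end{lemma}
\begin{proof}
Suppose otherwise, with strict inequality at $S=R$.
Since $\{i,j\}$ loses in every $\G_t$, we have $R\ne\emptyset$.
Let $m=|M|$ and $\tau=2r+m+7$.
We shall construct a game in which $\Delta$ is both positive and negative.

\medskip\noindent{\em The construction.}
Let $H$ be the switch at level $1$ on a set $A$ of $r$ new players, with cells $\G_1,\dots,\G_r$.
For $S\subseteq M$, let $H_S$ be the conditional game of $H$ in which the \yes-voters in $M$ are exactly $S$.
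This is a switch on $A$, each of whose cells is one of
\[
i,\qquad j,\qquad i\wedge j,\qquad i\vee j,\qquad 0,\qquad 1.
\]
By hypothesis, we can pair each cell $i$ with a distinct cell $j$.
Call the unpaired cells $j$ {\em surplus} cells, and let $H^0_S$ be obtained by replacing them with $i\wedge j$.
Then $H^0_S$ is symmetric: exchange $i$ with $j$, and exchange the two members of $A$ in each pair.
The game $H_S$ equals $H^0_S$ or arises from it by a donation to $j$.
For $S=R$ the latter holds.

We divide this last donation into $\tau$ steps.
Let $W$ be a set of $\tau-1$ new players.
For $0\le t\le\tau$, let $K_t$ be obtained from $H_R$ by replacing each surplus cell with
\[
j\wedge\big(i\vee[\text{fewer than $t$ members of $W$ vote \no}]\big).
\]
Then $K_0=H^0_R$ and $K_\tau=H_R$, and each $K_{t+1}$ arises from $K_t$ by a donation to $j$.

Take disjoint new copies $A'$ and $A''$ of $A$, and a new copy $M''$ of $M$, with $R''\subseteq M''$ corresponding to $R$.
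Let $K'_t$ and $K''_t$ be $K_t$ with $A$ replaced by $A'$ and $A''$, respectively.
For $0\le x,y,z\le\tau$, define three games.
\begin{itemize}
\item $X_x$ is the switch on $M$ at level $|R|$ whose cell at $R$ is $\overline{K'_x}$ and whose other cells are $0$.
\item $Y_y$ is the switch on $M''$ at level $|R|$ whose cell at $R''$ is $K''_y$ and whose other cells are $0$.
\item $V_z$ is the switch on $A$ at level $1$ with every cell equal to $[\text{some member of $M$ votes \yes}]\vee\overline{Y_z}$.
\end{itemize}
Because $\{i,j\}$ loses in every $\G_t$, we have $H\le V_z$.
Finally, take four more players $v,u_1,u_2,u_3$ and set
\[
\Gamma(x,y,z)=
\begin{cases}
u_1\wedge H&\text{if $v$ votes \no},\\
\text{the switch on $\{u_1,u_2,u_3\}$ at level $1$ with cells $V_z,X_x,Y_y$}&\text{if $v$ votes \yes},
\end{cases}
\]
where the cells belong to $u_1,u_2,u_3$ in that order.
This is monotonic because $H\le V_z$.

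Unless stated otherwise we take $x=\tau-2$ and $z=2$, and we write $\Gamma_y=\Gamma(\tau-2,y,2)$.
Raising $y$ by one is a donation to $j$, and lowering it is a donation to $i$.
This remains true after fixing any votes in $A\cup M$, and after fixing $u_1$ or $u_2$ at \no, because $Y_y$ involves none of these players.

\medskip\noindent{\em Step 1: $\Delta(\Gamma_{\tau-4-r})>0$.}
Fix the votes of $A$.
By Lemma~\ref{lem:iterate}, it suffices to show that the conditional game has $\Delta>0$ at $y=\tau-4$.
Let $\pi$ be the permutation
\[
i\leftrightarrow j,\qquad u_2\leftrightarrow u_3,\qquad M\leftrightarrow M'',\qquad A'\leftrightarrow A''.
\]
It exchanges $X_{\tau-2}$ with $Y_{\tau-2}$.

If the number of \yes-voters in $A$ is not one, then $H$ and $V_z$ are constant.
So $\pi$ preserves the conditional game at $y=\tau-2$, and $\Delta>0$ for every smaller $y$.

Suppose instead that exactly one member of $A$ votes \yes, so that $H$ becomes some $\G_t$.
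We consider the two votes of $u_1$.
\begin{itemize}
\item If $u_1$ votes \no, then $H$ and $V_z$ are irrelevant. Again $\pi$ preserves the game at $y=\tau-2$, so $\Delta>0$ at $y=\tau-3$.
\item If $u_1$ votes \yes, the game does not depend on $y$. It equals $\G_t$ when $v$ votes \no, and
\[
u_2\vee u_3\vee[\text{some member of $M$ votes \yes}]\vee\overline{Y_z}
\]
when $v$ votes \yes.
The displayed game is symmetric at $z=0$, since $K''_0$ is, and raising $z$ is a donation to $i$.
Thus at $z=1$ we have $\Delta>0$ under both votes of $v$.
Applying \post{rev} to $v$ gives $\Delta\ge0$ at $z=1$, and therefore $\Delta>0$ at $z=2$.
\end{itemize}
Applying \post{rev} to $u_1$ now gives $\Delta\ge0$ at $y=\tau-3$. Hence $\Delta>0$ at $y=\tau-4$, as required.

\medskip\noindent{\em Step 2: $\Delta(\Gamma_{r+m+3})<0$.}
Fix the votes of $M$, and let $S$ be its set of \yes-voters.
By Lemma~\ref{lem:iterate}, it suffices to show that the conditional game has $\Delta<0$ at $y=r+3$.
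There are three cases.

First, let $S\notin\{\emptyset,R\}$.
Then $X_x$ is constant, and $V_z$ becomes $[\text{some member of $A$ votes \yes}]$.
Take $y=0$ and replace $H_S$ by $H^0_S$.
The resulting game is monotonic, since $H^0_S\le H_S$.
It is also symmetric: exchange $i$ with $j$, apply the pairing for $S$ to $A$, and apply the pairing for $R$ to $A''$.
Restoring $H_S$ cannot increase $\Delta$.
Hence $\Delta\le0$ at $y=0$, and $\Delta<0$ for all $y\ge1$.

Second, let $S=R$.
If $u_2$ votes \no, then $X_x$ is irrelevant, and the argument of the first case gives $\Delta<0$ at $y=1$.
If $u_2$ votes \yes, the game is
\begin{equation}\label{eq:caseR}
(u_1\wedge H_R)\ \vee\ \big(v\wedge(u_1\vee u_3\vee\overline{K'_x})\big),
\end{equation}
which does not depend on $y$. Let $x$ vary in \eqref{eq:caseR}, noting that lowering $x$ is a donation to $j$.
\begin{itemize}
\item If $u_3$ votes \no, the game at $x=\tau$ is preserved by $i\leftrightarrow j$, $u_1\leftrightarrow v$, $A\leftrightarrow A'$. Lowering $x$ is still a donation to $j$, so $\Delta<0$ at $x=\tau-1$.
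\item If $u_3$ votes \yes, the game is $v\vee(u_1\wedge H_R)$. It arises from the symmetric game $v\vee(u_1\wedge H^0_R)$ by a donation to $j$, so $\Delta<0$.
\end{itemize}
By \post{rev} applied to $u_3$, the game \eqref{eq:caseR} has $\Delta\le0$ at $x=\tau-1$, and hence $\Delta<0$ at $x=\tau-2$.
Applying \post{rev} to $u_2$ gives $\Delta\le0$ at $y=1$. So $\Delta<0$ for all $y\ge2$.

Third, let $S=\emptyset$. Then $X_x=0$, because $R\ne\emptyset$.
Fix the votes of $A$ as well.
If the number of \yes-voters in $A$ is not one, then $H$ and $V_z$ are constant, and the game is symmetric at $y=0$.
If that number is one, then $H$ becomes $0$ and $V_2$ becomes $\overline{Y_2}$, so the game at $y=2$ is preserved by $i\leftrightarrow j$, $u_1\leftrightarrow u_3$.
In either event $\Delta<0$ at $y=3$.
Lemma~\ref{lem:iterate} with $B=A$ shows that, with only the votes of $M$ fixed, $\Delta<0$ at $y=r+3$.

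\medskip
Since $\tau-4-r=r+m+3$, Steps 1 and 2 contradict each other.
\end{proof}

To pass from advantages to advantage polynomials we use the one-variable case of a theorem of P\'olya (1928):
if a real polynomial is positive on $[0,1]$, then for all sufficiently large $d$ its coefficients in the basis $\{p^sq^{d-s}:0\le s\le d\}$ are positive.

\begin{lemma}\label{lem:poly}
Let $\G_1,\dots,\G_r$ be games in each of which $\{i,j\}$ loses and $\Delta>0$. Then $\sum_tD_{\G_t}$ is not negative throughout $(0,1)$.
\end{lemma}
\begin{proof}
Suppose it is. Write the sum as $p^aq^bQ(p)$, where the polynomial $Q$ is nonzero at $0$ and $1$ and hence negative on $[0,1]$.
By P\'olya's theorem, for all large $m$,
\[
\sum_tD_{\G_t}(p)=\sum_{s=0}^mc_s\,p^sq^{m-s},
\]
where every $c_s\le0$ and some $c_s<0$.
Add dummies and rename players so that all the games are on $M\cup\{i,j\}$ with $|M|=m$.
By \eqref{eq:D}, $c_s=\sum_t\sum_{|S|=s}h_{\G_t}(S)$.
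Now list all $r\cdot m!$ games obtained by applying a permutation of $M$ to one of the $\G_t$.
In each of them $\{i,j\}$ loses and $\Delta>0$.
Their advantages at a set of size $s$ sum to $s!\,(m-s)!\,c_s$.
This contradicts Lemma~\ref{lem:cancel}.
\end{proof}

The last lemma lets us multiply an advantage polynomial by powers of $p$ and $q$, at the cost of a small error.

\begin{lemma}\label{lem:multiply}
Let $\G$ be a contested game with $\Delta(\G)>0$, and let $\alpha,\beta,n$ be positive integers.
There is a game $\hat\G$ in which $\{i,j\}$ loses, such that $\Delta(\hat\G)>0$ and
\[
D_{\hat\G}(p)\le p^\alpha q^\beta D_\G(p)+2(\alpha+\beta)(pq)^n\qquad\text{for all }p\in[0,1].
\]
\end{lemma}
\begin{proof}
Since $\G$ is contested, $M$ is nonempty, the sets $M\cup\{i\}$ and $M\cup\{j\}$ win, and the sets $\{i\}$ and $\{j\}$ lose.
Take $2n$ new players.
For $t=0,1,2$, let $E_t$ be the switch on these players at level $n$ whose first $t$ cells are $i$ and whose other cells are $i\wedge j$. Put
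\begin{align*}
L_t&=[\text{every member of $M$ votes \yes}]\wedge(i\vee j)\wedge E_t,\\
U_t&=[\text{some member of $M$ votes \yes}]\vee(i\wedge j)\vee E_t.
\end{align*}
Then $L_t\le\G\le U_t$.
The games $L_0$ and $U_0$ are symmetric, raising $t$ is a donation to $i$, and $D_{L_2}$ and $D_{U_2}$ are at most $2(pq)^n$.

Add a player $k$, and consider the game that equals $\G$ when $k$ votes \yes\ and $L_t$ when $k$ votes \no.
At $t=1$ both conditional games have $\Delta>0$, so \post{rev} gives $\Delta\ge0$.
At $t=2$ we therefore obtain a game with $\Delta>0$.
It is contested, $\{i,j\}$ loses in it, and its advantage polynomial is at most $pD_\G+2(pq)^n$.

In the same way, the game that equals $U_2$ when $k$ votes \yes\ and $\G$ when $k$ votes \no\ is contested, has $\Delta>0$, and has advantage polynomial at most $qD_\G+2(pq)^n$.
Apply this second construction $\beta$ times, and then the first construction $\alpha$ times.
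\end{proof}

\begin{restated}{thm:rep}
Let $\psi$ be a measure satisfying \post{don} and \post{rev}. Then there is a unique $p\in\Pi$ such that, in every game, $PB^p_i>PB^p_j$ implies $\psi_i>\psi_j$.
\end{restated}
\begin{proof}
We begin by showing that there is a $p^*\in\Pi$ for which
\begin{equation}\label{eq:weak}
\text{no game has both $\Delta>0$ and $D<0$ at $p^*$.}
\end{equation}
Suppose not. Then for every point of $\Pi$ there is a game with $\Delta>0$ whose advantage polynomial is negative at that point.
For some $\varepsilon>0$, the polynomials for $0^+$ and $1^-$ are negative on $(0,\varepsilon)$ and $(1-\varepsilon,1)$, respectively.
By compactness of $[\varepsilon,1-\varepsilon]$, we can extend these two games to a finite list $\G_1,\dots,\G_r$ of such games with $\min_tD_{\G_t}<0$ throughout $(0,1)$.
Each $\G_t$ is contested: its advantage takes the value $-1$ by \eqref{eq:D}, and the value $1$ by Lemma~\ref{lem:don}.

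Write $D_{\G_t}=p^{a_t}q^{b_t}Q_t$, where the polynomial $Q_t$ is nonzero at $0$ and $1$.
Then $\min_tQ_t$ is negative on the closed interval $[0,1]$, and so is at most $-2\delta$ there for some $\delta>0$.
Let $\lambda$ be a common Lipschitz constant for the $Q_t$ on $[0,1]$, and choose a positive integer $d$ with $\lambda/(2\sqrt d)\le\delta$.
For $0\le s\le d$, choose $t(s)$ with $Q_{t(s)}(s/d)\le-2\delta$.
For every $p\in[0,1]$, the usual estimate for Bernstein polynomials gives
\[
B(p):=\sum_{s=0}^d\binom ds p^sq^{d-s}\,Q_{t(s)}(p)
\ \le\ -2\delta+\lambda\sum_{s=0}^d\binom ds p^sq^{d-s}\Big|p-\frac sd\Big|
\ \le\ -2\delta+\frac{\lambda}{2\sqrt d}\ \le\ -\delta.
\]
Take an integer $c$ greater than every $a_t$ and $b_t$.
Then $(pq)^cB(p)$ is a sum of $2^d$ terms of the form $p^\alpha q^\beta D_{\G_t}$, with $\alpha,\beta\ge1$ and $\alpha+\beta\le d+2c$.
Apply Lemma~\ref{lem:multiply} to each term.
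We obtain $2^d$ games, in each of which $\{i,j\}$ loses and $\Delta>0$, whose advantage polynomials sum to at most
\[
-\delta(pq)^c+2^{d+1}(d+2c)(pq)^n.
\]
Since $pq\le\frac14$, this is negative throughout $(0,1)$ when $n$ is large.
That contradicts Lemma~\ref{lem:poly}, and proves \eqref{eq:weak}.

Next, let $\G$ be any game with $D_\G<0$ at $p^*$. We show that $\Delta(\G)<0$.
Add a set $Z$ of $n$ dummies.
If $p^*\ne1^-$, choose $S\subseteq M$ maximal subject to $h_\G(S)=-1$.
Then $S\cup Z\cup\{i\}$ is a maximal losing set; let $\hat\G$ be obtained by making it win.
If $p^*=1^-$, choose $S\subseteq M$ minimal subject to $h_\G(S)=-1$.
Then $S\cup\{j\}$ is a minimal winning set; let $\hat\G$ be obtained by making it lose.
The advantage polynomial increases by at most $p^n$ in the first case and by at most $q^n$ in the second.
So for large $n$ we still have $D_{\hat\G}<0$ at $p^*$, and \eqref{eq:weak} gives $\Delta(\hat\G)\le0$.
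As $\hat\G$ arises from $\G$ by a donation to $i$, it follows that $\Delta(\G)<0$.
Exchanging $i$ and $j$ yields the implication in the theorem.

Finally we prove uniqueness.
For positive integers $a$ and $b$, take a switch at level $1$ with $a$ cells equal to $i\wedge k$ and $b$ cells equal to $j\vee k$.
Its advantage polynomial is
\[
pq^{a+b-1}(ap-bq).
\]
On $(0,1)$, this is negative below $b/(a+b)$ and positive above it.
Any two points of $\Pi$ are separated by such a fraction, and so prescribe opposite strict rankings in some game.
\end{proof}

\begin{restated}{thm:PB}
Let $\psi$ be a measure satisfying \post{don}, \post{dual}, and \post{rev}. Then, in every game, $PB_i>PB_j$ implies $\psi_i>\psi_j$.
\end{restated}
\begin{proof}
We have $PB^p_i(\G^*)=PB^{1-p}_i(\G)$.
So by \post{dual}, if $p$ has the property in Theorem~\ref{thm:rep} then so does its reflection $1-p$, where reflection exchanges $0^+$ and $1^-$.
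Uniqueness forces $p=\frac12$.
\end{proof}

\begin{restated}{thm:RM}
$RM$ satisfies \post{don} and \post{dual}, but there is a game in which $PB_i>PB_j$ and $RM_i<RM_j$. Hence $RM$ violates the no-reversal postulate.
\end{restated}
\begin{proof}
Abizadeh and Vetta (2021) prove that $RM$ satisfies \post{iso} and \post{dum}, and \post{dual} is immediate from the definition.
Their Lemmas A.5 and A.6 show that a donation to $i$ does not lower $i$'s efficacy score in any division, that is, the probability that the walk started there ends with $i$ voting for the outcome.
In a division whose outcome is changed by the donation, $i$ was voting against the outcome and is now decisive, so its score rises from $0$ to $1$.
Thus \post{don} holds.

Now let a proposal pass if it is supported either by a majority of an assembly of odd size $n$, or by all four members of a separate council.
Let $i$ belong to the council and $j$ to the assembly.
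Then $PB_i=\frac1{16}$, whereas $PB_j\to0$ as $n\to\infty$.
A uniformly random division loses with probability $\frac{15}{32}$.
In that event the walk ends with exactly $\frac{n+1}2$ members of the assembly and one member of the council voting \no.
In a winning division, $i$ has a positive score only if the whole council votes \yes.
By symmetry within each body,
\[
RM_i\ \le\ \frac{15}{32}\cdot\frac14+\frac1{16}\ =\ \frac{23}{128}\ <\ \frac{15}{32}\cdot\frac{n+1}{2n}\ \le\ RM_j.
\]
For large $n$ this is the required game. The last assertion follows from Theorem~\ref{thm:PB}.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:sure}}

We first check that the hypotheses of Theorem~\ref{thm:PB} permit ties to be broken.
Call a player of a game {\em marked} if, after dummies are deleted, some isomorphism onto $\mathcal E$ or $\mathcal E^*$ takes it to player $2$.
Player $1$ of $\mathcal E$ is not marked.
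Indeed, the two minimal winning sets containing player $1$ have two common members, whereas those containing player $2$ have one; and $\mathcal E^*$ has seven minimal winning sets, whereas $\mathcal E$ has three.
Put $\psi_i=PB_i+1$ if $i$ is marked or $PB_i>PB_2(\mathcal E)$, and put $\psi_i=PB_i$ otherwise.
This measure respects every strict inequality of $PB$, satisfies \post{don} and \post{dual}, and breaks the tie in $\mathcal E$.

For \post{rev}, suppose $\psi_i>\psi_j$ in both $\G^{k+}$ and $\G^{k-}$.
If $PB_i>PB_j$ in either, then $\psi_i(\G)>\psi_j(\G)$ by \eqref{eq:average}, and the same inequality holds if $k$ is a dummy.
Otherwise $i$ is marked in both conditional games, and $\G$ has at least six non-dummies.
Then nobody is marked in $\G$, and $\psi_i(\G)=\psi_j(\G)$.

\begin{restated}{thm:sure}
A measure satisfying \post{dual} satisfies the sure-thing postulate if and only if it ranks the players of every game exactly as $PB$ does.
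For games with at most $n$ players, it suffices to impose the postulates on games with at most $n+3$ players.
\end{restated}
\begin{proof}
The ``if'' direction follows from \eqref{eq:average}.
For the converse, note that the sure-thing postulate can be iterated.
If $\Delta\ge0$ however the votes of some set of third players are fixed, then $\Delta\ge0$ in the whole game, and strictly so if some conditional inequality is strict.
The same holds with the signs reversed.

We first claim that, for any incomparable sets $S,T\subseteq M$, there is a game $J$ on $M\cup\{i,j\}$ with $\Delta(J)=0$ whose advantage is $-1$ at $S$, $1$ at $T$, and $0$ elsewhere.
Let $P=S\setminus T$ and $Q=T\setminus S$.
Give each member of $P$ weight $|Q|$ and each member of $Q$ weight $|P|$.
Let $C$ be the weighted majority game on $P\cup Q$, with ties decided by the vote of a fixed member of $P$.
Then $C=C^*$, the set $P$ is minimal winning, and $Q$ is maximal losing.
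Reversing the outcomes of $P$ and $Q$ gives another self-dual game $C'$. Put
\[
J_0=(i\wedge j)\vee(i\wedge C')\vee(j\wedge C).
\]
Then $J_0^*=\overline{J_0}$, so \post{dual} and \post{iso} give $\Delta(J_0)=-\Delta(J_0)=0$. The game
\[
J=[\text{all of $S\cap T$ vote \yes}]\wedge\big([\text{some member of $M\setminus(S\cup T)$ votes \yes}]\vee J_0\big)
\]
has the stated advantage.
Fixing the votes of $M\setminus(P\cup Q)$ leaves either $J_0$ or a constant game, so $\Delta(J)=0$.
This proves the claim.

By \eqref{eq:D}, it remains to show that $\Delta(\G)$ has the same sign (positive, zero, or negative) as $\sum_Sh_\G(S)$.
We use induction on the number of sets at which $h_\G\ne0$.
If $\G$ is not contested, fix all the votes of $M$.
The two-player game remaining at $S$ is a dictatorship or is symmetric, so its $\Delta$ has the sign of $h_\G(S)$.
The sure-thing postulate then gives the result.

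If $\G$ is contested, choose $S$ minimal with $h_\G(S)=1$ and $T$ minimal with $h_\G(T)=-1$.
By monotonicity, $S$ and $T$ are incomparable, and $S\cup\{i\}$ and $T\cup\{j\}$ are minimal winning sets.
Let $\hat\G$ be obtained by making both lose.
Its advantage has the same sum as that of $\G$, and two fewer nonzero values.
So it is enough to show that $\Delta(\G)$ and $\Delta(\hat\G)$ have the same sign.

Let $H$ be the switch at level $1$ on three new players, with cells $\G$, $\overline{\hat\G}$, and $J$.
The advantages of these cells sum to zero at every subset of $M$.
Hence, once the votes of $M$ are fixed, either all three cells are symmetric, or one is $i$, one is $j$, and the third is symmetric.
In both cases the conditional game is symmetric, so $\Delta(H)=0$.
If instead we fix the votes of the three new players, the resulting values of $\Delta$ are $\Delta(\G)$, $-\Delta(\hat\G)$, and zeros.
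Were the signs of $\Delta(\G)$ and $\Delta(\hat\G)$ different, these values would be all nonnegative or all nonpositive, and not all zero.
That would give $\Delta(H)\ne0$, a contradiction.

No game used in this argument has more than three players beyond those of $\G$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:rec}}

\begin{restated}{thm:rec}
A measure $\psi$ satisfies \post{don}, \post{dual}, and \post{rec} if and only if $\psi=\varphi(PB)$ for a strictly increasing $\varphi$ with $\varphi(0)=0$.
The same is true on the domain of weighted games.
\end{restated}
\begin{proof}
The ``if'' direction follows from \eqref{eq:average} and \eqref{eq:decisive}.
For the converse, observe that weighted games are closed under conditioning and duality.
All the auxiliary games below are weighted, so one argument covers both domains.
Since $(\G^*)^{k+}=(\G^{k-})^*$ and $(\G^*)^{k-}=(\G^{k+})^*$, the duality postulate gives $F(x,y)=F(y,x)$ for every pair $(x,y)$ that occurs in \post{rec}.

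For integers $0\le a\le b\le2^n$, let $I_n(a,b)$ be the game with quota $b$ in which $i$ has weight $b-a$ and $n$ other players have weights $1,2,\dots,2^{n-1}$.
Player $i$ is decisive exactly when the weight of the other \yes-voters lies in $[a,b)$.
We claim that $\psi_i(I_n(a,b))$ depends only on $n$ and the length $\ell=b-a$.
For $n=0$, player $i$ is a dummy if $\ell=0$ and a dictator if $\ell=1$.
For $n\ge1$, fixing the vote of the player of weight $1$ gives the two games
\[
I_{n-1}\big(\lceil a/2\rceil,\lceil b/2\rceil\big)\qquad\text{and}\qquad I_{n-1}\big(\lfloor a/2\rfloor,\lfloor b/2\rfloor\big).
\]
Their lengths are $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$ in some order.
The claim follows by induction from \post{rec} and the symmetry of $F$.
Moreover, $I_{n+1}(2a,2b)$ is $I_n(a,b)$ with a dummy added.
Hence there is a single function $\varphi$ on the dyadic rationals in $[0,1]$ such that
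\[
\psi_i\big(I_n(a,b)\big)=\varphi\Big(\frac{b-a}{2^n}\Big).
\]

Now take $0\le\ell,\ell'\le2^n$ and consider $I_{n+1}(2^n-\ell',2^n+\ell)$.
Fixing the player of weight $2^n$ at \yes\ gives $I_n(0,\ell)$, and fixing that player at \no\ gives $I_n(2^n-\ell',2^n)$. Therefore
\[
F\big(\varphi(x),\varphi(y)\big)=\varphi\Big(\frac{x+y}2\Big)
\]
for all dyadic $x,y\in[0,1]$.
The identity $\psi_i=\varphi(PB_i)$ holds in one-player games.
By \post{rec}, \eqref{eq:average}, and induction on the number of players, it holds in every game of the domain.

Finally, \post{dum} gives $\varphi(0)=0<\varphi(x)$ for $x>0$.
For $1\le a<2^n$, passing from $I_n(a,2^n)$ to $I_n(a-1,2^n)$ makes exactly one more set win.
That set contains $i$ and omits some other player, so the change is a donation to $i$.
By \post{don}, $\varphi$ is strictly increasing.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
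\small
\item Abizadeh, A. (2022). A recursive measure of voting power with partial decisiveness or efficacy. {\em Journal of Politics} 84.
\item Abizadeh, A. and A. Vetta (2021). A recursive measure of voting power that satisfies reasonable postulates. arXiv:2105.03006.
\item Abizadeh, A. and A. Vetta (2022). The blocker postulates for measures of voting power. arXiv:2205.08368.
\item Acz\'el, J. (1948). On mean values. {\em Bulletin of the American Mathematical Society} 54.
\item Banzhaf, J. F. (1965). Weighted voting doesn't work: A mathematical analysis. {\em Rutgers Law Review} 19.
\item Casajus, A. (2012). Amalgamating players, symmetry, and the Banzhaf value. {\em International Journal of Game Theory} 41.
\item Dubey, P. (1975). On the uniqueness of the Shapley value. {\em International Journal of Game Theory} 4.
\item Dubey, P., E. Einy and O. Haimanko (2005). Compound voting and the Banzhaf index. {\em Games and Economic Behavior} 51.
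\item Dubey, P. and L. S. Shapley (1979). Mathematical properties of the Banzhaf power index. {\em Mathematics of Operations Research} 4.
\item Felsenthal, D. S. and M. Machover (1998). {\em The Measurement of Voting Power}. Edward Elgar.
\item Felsenthal, D. S., M. Machover and W. Zwicker (1998). The bicameral postulates and indices of a priori voting power. {\em Theory and Decision} 44.
\item Harder, H., S. Jantsch, C. Baier and C. Dubslaff (2023). A unifying formal approach to importance values in Boolean functions. arXiv:2305.08103.
\item Haret, A., H. Khani, S. Moretti and M. \"Ozt\"urk (2018). Ceteris paribus majority for social ranking. {\em Proceedings of IJCAI 2018}.
\item Khani, H., S. Moretti and M. \"Ozt\"urk (2019). An ordinal Banzhaf index for social ranking. {\em Proceedings of IJCAI 2019}.
\item Kraft, C. H., J. W. Pratt and A. Seidenberg (1959). Intuitive probability on finite sets. {\em Annals of Mathematical Statistics} 30.
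\item Laruelle, A. and F. Valenciano (2001). Shapley-Shubik and Banzhaf indices revisited. {\em Mathematics of Operations Research} 26.
\item Lehrer, E. (1988). An axiomatization of the Banzhaf value. {\em International Journal of Game Theory} 17.
\item Owen, G. (1972). Multilinear extensions of games. {\em Management Science} 18.
\item Penrose, L. S. (1946). The elementary statistics of majority voting. {\em Journal of the Royal Statistical Society} 109.
\item P\'olya, G. (1928). \"Uber positive Darstellung von Polynomen. {\em Vierteljahrsschrift der Naturforschenden Gesellschaft in Z\"urich} 73.
\item Savage, L. J. (1954). {\em The Foundations of Statistics}. Wiley.
\item Shapley, L. S. and M. Shubik (1954). A method for evaluating the distribution of power in a committee system. {\em American Political Science Review} 48.
\item Simpson, E. H. (1951). The interpretation of interaction in contingency tables. {\em Journal of the Royal Statistical Society, Series B} 13.
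\item Straffin, P. D. (1977). Homogeneity, independence, and power indices. {\em Public Choice} 30.
\end{list}

\end{document}
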